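# A short proof of the large deviation principle for marked random graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldasso, Pereira and Reis proved a large deviation principle (LDP) for the empirical neighbourhood distribution of a uniform random graph with given bounded degrees and i.i.d. finite marks. Their proof uses the entropy theorems of Bordenave–Caputo and Delgosha–Anantharam, a repair procedure for coloured degree matrices, and large deviations for mixtures. We give a direct proof that uses none of these. Its main step builds graphs of large girth by inserting one edge at a time and counts the choices.

## 1. The theorem

Fix finite sets $\Theta$ and $\Xi$. A *marked graph* is a simple, locally finite graph with a mark $\tau(v)\in\Theta$ on each vertex and a mark $\xi(v,w)\in\Xi$ on each oriented edge. Write $B_k(v)$ for the isomorphism class of the induced marked ball of radius $k$ rooted at $v$.

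Let $\mathcal P$ be the space of laws of connected rooted marked graphs $(G,o)$, with the Lévy–Prokhorov metric $d_{LP}$ of the local topology. For $\mu\in\mathcal P$, let $\mu_k$ be the law of $B_k(o)$. Then $\nu\to\mu$ if and only if $\nu_k\to\mu_k$ for all $k$. Given $\varepsilon>0$, convergence for one sufficiently large $k$ already gives $d_{LP}(\nu,\mu)<\varepsilon$ eventually. For a finite marked graph $G$, let $U(G)\in\mathcal P$ be the law of the component of a uniform vertex, rooted at that vertex.

Write $H(\cdot)$ for entropy and $H(\cdot\mid\cdot)$ for relative entropy. Put $s(x)=\frac x2-\frac x2\log x$, with $s(0)=0$.

**The model.** Let $\ell_{n,1},\dots,\ell_{n,n}\in\{0,\dots,L\}$ have even sum $2m_n$ and empirical law $P_n\to P$. Let $d$ be the mean of $P$. We assume $d>0$, as the formula in [BPR] requires; the case $d=0$ is treated at the end.

Let $G_n$ be a uniform simple graph on $[n]$ with these degrees. Give it independent marks, with law $\vartheta$ on vertices and law $\chi$ on oriented edges.

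**BC entropy** [BC, DA]. Suppose the root degree under $\mu$ has law $P$. Let $Q$ be the law of $\tau(o)$. Let $d_{xy}$ be the expected number of neighbours $w$ of $o$ with $\xi(o,w)=x$ and $\xi(w,o)=y$. If $\vec d=(d_{xy})$ is not symmetric, set $\Sigma(\mu)=-\infty$. Otherwise prescribe, for each $n$:

- the number of vertices with each mark $\theta$, of the form $nQ(\theta)+o(n)$, with total $n$;
- the number of edges with each unordered pair of marks $\{x,y\}$, of the form $nd_{xy}+o(n)$ if $x\ne y$ and $nd_{xx}/2+o(n)$ if $x=y$. Call the total $m_n'$.

Let $\mathcal C_n(\varepsilon)$ be the set of marked graphs on $[n]$ with these counts and with $d_{LP}(U(G),\mu)<\varepsilon$. Then
$$\Sigma(\mu)=\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\frac1n\log\big(n^{-m'_n}|\mathcal C_n(\varepsilon)|\big).\tag{1}$$
It is a theorem of [DA] that this value does not depend on the prescribed counts, and that $\liminf$ gives the same value. We do not assume this; it follows from the proof.

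Finally, put
$$\kappa=H(P)-s(d)-\sum_jP(j)\log j!,\qquad \Phi(\mu)=-\mathbb E_\mu\Big[\log\vartheta(\tau(o))+\sum_{w\sim o}\log\chi(\xi(o,w))\Big].$$

**Theorem** [BPR]. *The sequence $U(G_n)$ satisfies an LDP on $\mathcal P$ with speed $n$ and good rate function*
$$I(\mu)=\begin{cases}\kappa-\Sigma(\mu)+\Phi(\mu)&\text{if the root degree under $\mu$ has law }P,\\ +\infty&\text{otherwise.}\end{cases}$$

**Agreement with the formula in [BPR].** There the first case is written as
$$A+H(Q)+\sum_{x,y}s(d_{xy})-\Sigma(\mu)+\frac d2H\big(\vec d/d\mid\chi\otimes\chi\big)+H(Q\mid\vartheta),$$
where $A$ is a constant called $J_1(P)$. They use unordered pairs of marks, which by symmetry gives the same relative entropy. Expanding the logarithms gives
$$H(Q)+H(Q\mid\vartheta)=-\sum_\theta Q(\theta)\log\vartheta(\theta),$$
$$\sum_{x,y}s(d_{xy})+\frac d2H\big(\vec d/d\mid\chi\otimes\chi\big)=s(d)-\sum_{x,y}d_{xy}\log\chi(x).$$
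So their expression is $A+s(d)-\Sigma+\Phi$, which equals $I$ when $A=\kappa-s(d)$.

This value of $A$ is forced by $\inf I=0$. The January 2024 version of [BPR] has a normalisation slip here: its definition gives $A=\kappa-H(P)$, and the remark after it gives $A=\kappa$. For an unmarked perfect matching, both would assign rate $1/2$ to the only possible value of $U(G_n)$.

## 2. Previous proofs and what is new

Bordenave and Caputo [BC] proved the unmarked theorem using their coloured configuration model. Delgosha and Anantharam [DA] extended the entropy theory to marked graphs, and [BOPR] deduced the LDP for marked Erdős–Rényi graphs. The theorem above is the main result of [BPR].

Ramanan and Yasodharan [RY] rewrite the rate function as a sum of relative entropies. For the LDP itself they refer to work of Chen, Ramanan and Yasodharan, which they describe as adapting the approach of [BC]; I have not seen that work. Bordenave, Guionnet and Male [BGM] extend the theory to continuous marks.

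What is new here is the proof, which makes four simplifications.

| Task | In [BPR] | Here |
|---|---|---|
| Produce graphs of large girth | Limiting probability of no short cycles [BC, Theorem 4.5] | A direct count by edge insertion (Lemma 1) |
| Obtain the exact degrees | Approximating graphs from [DA, Lemma 6], then "mass transport" on degree matrices | Round once, and put $o(n)$ spare vertices in separate components |
| Handle i.i.d. marks | An LDP for an intermediate model, then Biggins' theorem on mixtures | The identity (5) |
| Identify the entropy | Theorems 1–3 and further estimates of [DA] | A consequence of the two bounds that give the LDP |

Several ideas are borrowed, and are proved below in the form needed. Colouring edges by neighbourhoods, Lemma 2, the functional $J_k$ and the encoding behind the upper bound come from [BC, DA]. The pairing model is that of Bollobás [Bo]. Exchanging distant edges to preserve girth goes back to Erdős and Sachs [ES]. Rational solutions of balance equations are used by Elek [El].

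Besides Stirling's formula, the proof uses three textbook facts.

**(F1) Types** [DZ, §2.1.1]. Over a fixed finite alphabet, words of length $n$ have polynomially many possible empirical laws. The number of words with a given empirical law $p+o(1)$ is $e^{nH(p)+o(n)}$.

**(F2) Mass transport** [BS, AL]. Every limit $\mu$ of measures $U(G)$ is *unimodular*: for all measurable $f\ge0$,
$$\mathbb E_\mu\sum_vf(G,o,v)=\mathbb E_\mu\sum_vf(G,v,o).$$
Taking $f$ to be the indicator that $v$ fails a given property shows the following. Under any unimodular law, a property that holds almost surely at the root holds almost surely at every vertex.

**(F3) Small balls** [DZ, Theorem 4.1.11]. Let $X_n$ take values in a compact metric space. Suppose that for every $x$, both the $\liminf$ and the $\limsup$ of $\frac1n\log\mathbb P(\operatorname{dist}(X_n,x)<\varepsilon)$ tend to $-I(x)$ as $\varepsilon\downarrow0$. Then $X_n$ satisfies an LDP with good rate function $I$.

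## 3. Counting coloured graphs

Let $C$ be a finite set of colours with an involution $c\mapsto\bar c$, called conjugation. A *coloured graph* is a simple graph with a colour on each oriented edge, such that opposite orientations have conjugate colours. The *coloured degree* of $v$ is the vector in $\mathbb Z_+^C$ counting the edges of each colour that leave $v$. For a bounded random vector $D\in\mathbb Z_+^C$, put
$$F(D)=-\sum_{c}\Big(s\big(\mathbb E D(c)\big)+\mathbb E\log D(c)!\Big).$$

**Lemma 1.** *For each $n$, let $D_1,\dots,D_n\in\mathbb Z_+^C$ have coordinate sums at most $L$, and suppose their empirical law converges to the law of $D$. Put $S=\sum_vD_v$ and $2m=\sum_cS(c)$. Assume the necessary conditions that $S(c)=S(\bar c)$, and that $S(c)$ is even when $c=\bar c$.*

*(a) At most $n^me^{nF(D)+o(n)}$ coloured graphs on $[n]$ have these coloured degrees.*

*(b) If $S(c)\to\infty$ for every $c$, then for each fixed $g\ge2$, at least $n^me^{nF(D)-o(n)}$ of them have girth greater than $g$.*

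*Proof.* Attach $D_v(c)$ half-edges of colour $c$ to each vertex $v$. A *pairing* matches every half-edge with one of the conjugate colour. The number of pairings is
$$M=\prod_{\{c,\bar c\}:\,c\ne\bar c}S(c)!\ \prod_{c=\bar c}(S(c)-1)!!.$$
By Stirling's formula, $\log M=m\log n-n\sum_cs(S(c)/n)+O(\log n)$. Each coloured graph comes from exactly $\prod_{v,c}D_v(c)!$ pairings. This proves (a).

For (b), it suffices to construct $Mn^{-O(1)}$ pairings with no cycle of length at most $g$, where loops and double edges count as cycles. Let $K=2(L+L^2+\dots+L^{g+1})$. In any partial pairing, at most $K$ half-edges lie within distance $g$ of a given set of two vertices.

Start with a fixed *seed* of $K+1$ pairs from each class $\{c,\bar c\}$, with no two of its half-edges at the same vertex. This is possible for large $n$, because each colour occurs at $S(c)/L\to\infty$ vertices or more. The seed has no cycles.

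Group the other half-edges into couples $(a,b)$ of conjugate colours, and insert the couples in a fixed order by the following rule.

> Choose an already paired half-edge $x$ that has the colour of $b$ and is at distance greater than $g$ from both $a$ and $b$. Let $y$ be its partner. Replace the pair $xy$ by the pairs $ax$ and $by$.

*No short cycle appears.* Once $xy$ is removed, $x$ and $y$ are at distance at least $g$ from each other, because the girth exceeded $g$. Both are also at distance at least $g$ from $a$ and $b$. A cycle through $ax$ must continue from $x$ along old edges until it reaches $a$, $b$ or $y$. So its length exceeds $g$. The same argument applies to $by$.

*Different choices give different pairings.* The insertions can be undone in reverse order, since $x$ and $y$ are the partners of $a$ and $b$.

*There are enough choices.* If $i$ half-edges of the colour of $b$ are already paired, there are at least $i-K$ choices for $x$.

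- For a class with $c\neq\bar c$, the number $i$ runs through $K+1,\dots,S(c)-1$. This gives at least $(S(c)-K-1)!$ choices in all.
- For $c=\bar c$, it runs through $2K+2,2K+4,\dots,S(c)-2$. This gives at least $(S(c)-2K-3)!!$ choices in all.

Each of these is at least $(Ln)^{-K-1}$ times the corresponding factor of $M$. ∎

## 4. Colours determine neighbourhoods

Let $v,w$ be adjacent vertices of a marked graph. The *branch* $R_j(v,w)$ consists of the mark $\xi(v,w)$ and the ball $B_j(v)$ computed after removing the edge $vw$. Fix $k\ge1$, and give $(v,w)$ the colour
$$c(v,w)=\big(R_{k-1}(v,w),\,R_{k-1}(w,v)\big).\tag{2}$$
Conjugation swaps the two entries. The colours of the edges at $v$ can be read from $B_k(v)$. For a rooted marked tree $t$ of depth at most $k$, let $\Delta_t$ be the coloured degree of its root.

**Lemma 2.** *Let $\Gamma$ be a coloured graph of girth greater than $2k+1$, in which each vertex $v$ has coloured degree $\Delta_{t_v}$ for some such tree $t_v$. Give $v$ the root mark of $t_v$. Give each oriented edge the edge mark recorded in the first entry of its colour. In the resulting marked graph, $B_k(v)=t_v$ for all $v$, and (2) returns the colours of $\Gamma$.*

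*Proof.* Identify $v$ with the root of $t_v$, and its neighbours with the children of that root, respecting colours. Write $R^v_j$ for branches computed in $t_v$. An edge $(u,v)$ has the same colour in $\Gamma$, in $t_u$ and in $t_v$. By truncation,
$$R_j^u(u,v)=R_j^v(u,v)\qquad(0\le j\le k-1).$$

We show by induction on $j\le k-1$ that $R_j(v,w)=R^v_j(v,w)$ for every oriented edge. For $j=0$ this is how the marks were assigned.

All balls of radius $k$ are trees. So $R_{j+1}(v,w)$ is obtained from the marks on $v$ and its outgoing edges by attaching the branches $R_j(u,v)$ for $u\sim v$, $u\ne w$. By induction these branches equal $R^u_j(u,v)=R^v_j(u,v)$. Attaching them therefore gives $R^v_{j+1}(v,w)$.

The case $j=k-1$ shows that the colours agree. Attaching all the branches $R_{k-1}(u,v)$ to $v$ gives $B_k(v)=t_v$. ∎

## 5. The two counting bounds

In this section the root degree under $\mu$ has law $P$. If $\mu$ is unimodular, then almost surely all degrees are at most $L$, by (F2).

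Suppose that $\mu$ is unimodular and carried by trees, and fix $k\geq1$. The law $p=\mu_k$ has finite support $T$. Let $C$ be the set of colours of edges leaving the roots of trees in $T$. Unimodularity, applied to $f=\mathbf 1\{v\sim o,\ c(o,v)=c\}$, gives the *balance equations*
$$\sum_{t\in T}p(t)\Delta_t(c)=\sum_{t\in T}p(t)\Delta_t(\bar c).\tag{3}$$
In particular, $C$ is closed under conjugation. Let $D=\Delta_t$ with $t$ drawn from $p$, and define
$$J_k(\mu)=H(p)+F(D),\qquad J(\mu)=\inf_{k\ge1}J_k(\mu).$$
If $\mu$ is not a unimodular law on trees, set $J(\mu)=-\infty$.

The upper bound below puts no constraint on individual degrees, while the lower bound has exactly the required degree law. This is why the same two bounds give both the entropy and the LDP.

**Proposition 3.**

*(a) Let $\mathcal A_n(\varepsilon)$ be the set of all marked graphs on $[n]$ with $m_n$ edges and $d_{LP}(U(G),\mu)<\varepsilon$. Then*
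$$\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\frac1n\log\big(n^{-m_n}|\mathcal A_n(\varepsilon)|\big)\le J(\mu).$$

*(b) Let $\mu$ be a unimodular law on trees, and let $k\ge1$. There are sets $\mathcal B_n$ of marked graphs on $[n]$, with empirical degree law exactly $P_n$, such that $U(G)_k\to\mu_k$ uniformly over $G\in\mathcal B_n$ and*
$$|\mathcal B_n|\ge n^{m_n}e^{nJ_k(\mu)-o(n)}.$$

*Proof of (a).* By a diagonal argument, it suffices to bound the size of $\mathcal A_n=\mathcal A_n(\varepsilon_n)$ for an arbitrary sequence $\varepsilon_n\to0$. All error terms below are uniform over $\mathcal A_n$.

The number of ways to choose $b$ edges on $[n]$ is at most
$$n^{2b}/b!\le n^b(en/b)^b.\tag{4}$$
This is always at most $n^be^n$, and it is $n^be^{o(n)}$ when $b=o(n)$.

*Case 1: $\mu$ is not unimodular.* By (F2), $\mathcal A_n$ is empty for large $n$.

*Case 2: $\mu$ is unimodular but not carried by trees.* Call a cycle *light* if all its vertices have degree at most $L$. By (F2), for some $j$ the root lies on a light $j$-cycle with positive probability. This event depends only on $B_j(o)$. So there is $\alpha>0$ such that, for large $n$, every $G\in\mathcal A_n$ has at least $\alpha n$ light $j$-cycles.

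Each of these cycles meets at most $jL^j$ others. Hence $G$ contains $r=\lceil\beta n\rceil$ disjoint $j$-cycles, for a fixed $\beta>0$. Choosing these cycles, then the other edges, then the marks, gives
$$|\mathcal A_n|\le\frac{n^{jr}}{r!}\cdot n^{m_n-jr}e^n\cdot e^{O(n)}=\frac{n^{m_n}e^{O(n)}}{r!}.$$
Since $\frac1n\log r!\to\infty$, the limit in (a) is $-\infty$.

*Case 3: $\mu$ is a unimodular law on trees.* Fix $k$, and call a vertex $v$ of $G\in\mathcal A_n$ *typical* if $B_k(v)\in T$. Each $t\in T$ occurs at $np(t)+o(n)$ vertices. The typical degrees therefore sum to $dn+o(n)=2m_n+o(n)$. So only $b=o(n)$ edges meet an atypical vertex.

Delete these $b$ edges, and let the other edges keep the colours (2) that they had in $G$. The result is a coloured graph with colours in $C$ and degrees at most $L$. Let $D_v$ be its coloured degrees. Colours record edge marks, so $G$ is determined by the following data.

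1. The word $(\tau(v),D_v)_{v\in[n]}$, which also determines $b$. For all but $o(n)$ vertices, the letter at $v$ consists of the root mark of $t=B_k(v)$ and $\Delta_t$. So the empirical law of the word tends to an image of $p$, which has entropy at most $H(p)$. By (F1), there are at most $e^{nH(p)+o(n)}$ choices.
2. The coloured graph. By Lemma 1(a), there are at most $n^{m_n-b}e^{nF(D)+o(n)}$ choices.
3. The deleted edges and their marks. By (4), there are at most $n^be^{o(n)}$ choices.

Hence $|\mathcal A_n|\le n^{m_n}e^{nJ_k(\mu)+o(n)}$ for every $k$. ∎

*Proof of (b).* Regard (3) as a linear system in $p$, with solution space $V\subset\mathbb R^T$. Its coefficients are integers, so $V$ has a basis of vectors with even integer entries. Rounding coordinates in this basis moves any point of $V$ a bounded distance, to a point of $V$ with even integer entries. Apply this to $Np$, where
$$N=n\min_{j:\,P(j)>0}\frac{P_n(j)}{P(j)}-\sqrt n=n-o(n).$$
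We obtain even integers $n_t=Np(t)+O(1)$ that satisfy the balance equations and are positive for large $n$.

Call the first $\sum_tn_t$ vertices the *core*, and the other $o(n)$ vertices *spare*. Assign trees $t_v$ to the core vertices, using each $t\in T$ exactly $n_t$ times. By (F1), there are $e^{nH(p)+o(n)}$ assignments. Give each core vertex $v$ the coloured degree $\Delta_{t_v}$.

If $P(j)=0$, no core vertex has degree $j$. If $P(j)>0$, the number of core vertices of degree $j$ is
$$NP(j)+O(1)\le nP_n(j)-\sqrt n\,P(j)+O(1).$$
So for large $n$ we can fix degrees for the spare vertices that make the overall degree law exactly $P_n$. The spare degrees have even sum, because $2m_n$ and all the $n_t$ are even. This sum tends to infinity, because $P(j)>0$ for some $j\ge1$. Give all spare half-edges one new self-conjugate colour.

Lemma 1(b) now applies with $g=2k+1$. The new colour has limiting density zero, so it does not change $F(D)$. For each assignment we get at least $n^{m_n}e^{nF(D)-o(n)}$ coloured graphs of girth greater than $2k+1$. None has an edge between the core and the spare vertices.

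Mark the core as in Lemma 2, and the spare part arbitrarily. Let $\mathcal B_n$ be the set of resulting marked graphs. By Lemma 2, $B_k(v)=t_v$ on the core, so $U(G)_k\to p$ uniformly. By the same lemma, the marked graph determines both the assignment and the colours. All these marked graphs are therefore distinct, and multiplying the two counts proves (b). ∎

## 6. Proof of the theorem

**Step 1: $\Sigma(\mu)=J(\mu)$ whenever the root degree has law $P$.**

If $\vec d$ is not symmetric, then $\mu$ is not unimodular and both sides are $-\infty$. Otherwise fix prescribed counts as in (1). Changing $o(n)$ of the positive degrees $\ell_{n,i}$ by one gives a bounded degree sequence with limit law $P$ and sum $2m_n'$. Apply Proposition 3 to this sequence. Since $\mathcal C_n(\varepsilon)\subset\mathcal A_n(\varepsilon)$, part (a) gives $\Sigma\le J$.

For the converse, assume $J(\mu)>-\infty$. Fix $\varepsilon$, and take $\mathcal B_n$ from part (b) with $k$ large. Its graphs have bounded degrees and satisfy $U(G)_k\to\mu_k$. So their mark counts are within $o(n)$ of the prescribed ones, and the totals agree. Change $o(n)$ marks to make the counts exact.

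This alters $o(n)$ balls of radius $k$, so the new graph lies in $\mathcal C_n(\varepsilon)$ for large $n$. The map is at most $e^{o(n)}$-to-one, since a preimage is specified by $o(n)$ of the $O(n)$ mark positions and their old values. Therefore
$$\liminf_n\frac1n\log\big(n^{-m_n'}|\mathcal C_n(\varepsilon)|\big)\ge J_k(\mu)\ge J(\mu).$$
So (1) equals $J(\mu)$, for every choice of counts and with either $\limsup$ or $\liminf$.

**Step 2: reduction to a compact space.**

Let $\mathcal K\subset\mathcal P$ consist of the laws carried by graphs with degrees at most $L$ and with all marks in the supports of $\vartheta$ and $\chi$. It is compact, because there are finitely many possible balls of each radius. It contains $U(G_n)$ almost surely.

If $I(\mu)<\infty$, then $\mu$ is unimodular by Step 1, the root degree is at most $L$, and $\Phi(\mu)<\infty$. By (F2), $\mu\in\mathcal K$. So it suffices to prove the LDP on $\mathcal K$.

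Since $J$ does not depend on the ambient mark sets, we may discard the marks of probability zero. The function $\Phi$ is finite and continuous on $\mathcal K$.

**Step 3: small balls.**

Relabel the vertices of $G_n$ by a uniform random permutation. This preserves $U(G_n)$ and makes the underlying graph uniform among the $Z_n$ graphs on $[n]$ with degree law $P_n$. By (F1) and Lemma 1 with a single colour,
$$Z_n=n^{m_n}e^{n\kappa+o(n)}.$$
Each marked graph $G$ with degree law $P_n$ now has probability
$$\frac1{Z_n}\prod_v\vartheta(\tau(v))\prod_{(v,w)}\chi(\xi(v,w))=\frac{e^{-n\Phi(U(G))}}{Z_n}.\tag{5}$$

Fix $\mu\in\mathcal K$. If its root degree law is not $P$, then $\mathbb P(d_{LP}(U(G_n),\mu)<\varepsilon)=0$ for small $\varepsilon$ and large $n$, because $P_n\to P$.

Otherwise, sum (5) over the graphs with degree law $P_n$ and $d_{LP}(U(G),\mu)<\varepsilon$. On these graphs, $\Phi(U(G))$ tends to $\Phi(\mu)$ uniformly as $\varepsilon\downarrow0$. Their number is at most $|\mathcal A_n(\varepsilon)|$. If $J(\mu)>-\infty$ and $k$ is large enough, their number is eventually at least $|\mathcal B_n|$.

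By Proposition 3, both the $\liminf$ and the $\limsup$ of
$$\frac1n\log\mathbb P\big(d_{LP}(U(G_n),\mu)<\varepsilon\big)$$
therefore tend to $J(\mu)-\kappa-\Phi(\mu)=-I(\mu)$ as $\varepsilon\downarrow0$. Fact (F3) completes the proof. ∎

**Remark (the case $d=0$).** Here all but $o(n)$ vertices are isolated. So $U(G_n)$ is within a deterministic distance $o(1)$ of the empirical law of the vertex marks, viewed as one-vertex graphs. Sanov's theorem gives the LDP, with rate $H(Q\mid\vartheta)$ on laws of one-vertex graphs and $+\infty$ elsewhere.
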